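# Every additional message can help in Wyner–Ziv coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Ishwar constructed a source for which two messages beat the one-message Wyner–Ziv rate by an arbitrarily large factor. We extend this to every number of messages. First, every dependent finite source of full support admits a finite distortion measure and a single distortion level at which $R_1>R_2>R_3>\cdots$. Second, for the binary erasure example of Ma and Ishwar with crossover probability $p$, we determine the $t$-message sum-rate within $O(p)$, uniformly in $t$. It is governed by the $t$-fold iterated logarithm of $1/p$, so $R_t/R_{t+1}$ is unbounded for every $t$.

## 1. Setting and results

Logarithms are natural and $x_+=\max(x,0)$. Alice and Bob observe the two components of i.i.d. copies of a finite-valued pair $(X,Y)\sim P$. Bob must reproduce Alice's source with expected distortion at most $D$, under a finite-valued measure $d(x,\hat x)\ge0$.

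Let $R_t(D)$ be the least achievable sum-rate with $t$ alternating messages, the last one sent by Alice. (A final message from Bob would be useless.) Thus $R_1$ is the Wyner–Ziv function [1] and $R_t$ is nonincreasing in $t$. Put $R_\infty=\lim_t R_t$.

A *$t$-message protocol* acts on a single pair $(X,Y)$. Its transcript $\Pi=(U_1,\dots,U_t)$ consists of finite-valued alternating messages, the last from Alice. Each message is drawn from a law depending on the sender's symbol and the earlier messages. Bob outputs a function $\hat X$ of $(\Pi,Y)$. Define
$$\operatorname{rate}(\Pi)=I(X;\Pi|Y)+I(Y;\Pi|X).$$
This is the sum of the message rates $I(\text{sender's symbol};U_j\mid\text{receiver's symbol},U^{j-1})$. Kaspi's coding theorem [2] (see also [4]) states that these message rates are achievable and that
$$R_t(D)=\min\{\operatorname{rate}(\Pi):\mathbb E\,d(X,\hat X)\le D\},\tag{1}$$
where the minimum is over $t$-message protocols. Protocols can be time-shared by including an independent coin in $U_1$.

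### Previous results

Kaspi's work left open whether extra messages ever lower the sum-rate. Ma and Ishwar [3] proved that $R_2<R_1$ for a doubly symmetric binary source with erasure distortion. They showed that $R_1/R_2$ can be arbitrarily large, even when the first message carries an arbitrarily small share of the rate. Their journal paper [4] also makes $R_1-R_2$ arbitrarily large.

Chia and Chong [5] showed that (1) is not operationally valid for the infinite error penalty used in [3]. Ishwar [6] restored the conclusions by using a sufficiently large finite penalty.

To my knowledge, these comparisons of one message with two are the best known results for source reproduction. More is known for computing a function of *both* inputs. The AND function needs unboundedly many rounds to reach its optimal rate [4, 7], and equality and sparse disjointness have iterated-logarithm round tradeoffs [8, 9]. Those results do not cover a distortion that depends only on $(x,\hat x)$.

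### New results

**Theorem 1 (infinite strict hierarchy).** Suppose that $P(x,y)>0$ for all $x,y$ and that $X,Y$ are not independent. There are constants $c,C>0$, depending only on $P$, with the following property. For every sufficiently small $\kappa>0$ there are a finite-valued distortion measure with at most $6|\mathcal Y|$ reproduction letters, a level $D$, and a number $\varepsilon>0$ such that $R_\infty(D)=H(X|Y)-D$ and
$$R_t(D)-R_\infty(D)\ge c\,\varepsilon^2\kappa^t\quad(t\ge1),\qquad R_t(D)-R_\infty(D)\le C\varepsilon^2\kappa^t\quad(t\ge2).$$
In particular, for $\kappa<c/C$,
$$R_1(D)>R_2(D)>R_3(D)>\cdots .$$

Dependence is necessary. For independent sources, $\operatorname{rate}(\Pi)\ge I(X;\Pi,Y)\ge I(X;\hat X)$, so every $R_t$ equals Shannon's rate-distortion function. Theorem 1 is therefore a dichotomy for sources of full support.

The distortion measure in Theorem 1 is tailored to the source, and the gaps are small. The next theorem gives large gaps for the example of [3]. Define
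$$\ell_0=1/p,\qquad \ell_{k+1}=\max(1,\ln\ell_k).$$

**Theorem 2 (iterated-logarithm law).** Let $X,Y$ be uniform bits with $\Pr(X\ne Y)=p\in(0,1/2]$. Let $d(x,x)=0$, $d(x,\mathsf e)=1$ and $d(x,1-x)=\Lambda$, where $p^{-3}\le\Lambda<\infty$. For $D\in(0,1)$,
$$R_1(D)=(1-D)\,p\,\ell_1+O_D(p),$$
$$R_t(D)=(1-D)\,p\,(\ell_t+\ell_{t+1})+O_D(p)\qquad(t\ge2).$$
Moreover, $R_\infty(D)=\Theta_D(p)$ for $p\le(1-D)/4$. The implied constants depend only on $D$, and not on $t$, $p$ or $\Lambda$.

The proof also covers the expression (1) with $\Lambda=\infty$, which is the quantity studied in [3].

**Corollary 3.** Fix $D\in(0,1)$ and let $p\to0$ in Theorem 2.

1. For every fixed $t\ge1$, we have $R_t/R_{t+1}\sim\ell_t/\ell_{t+1}\to\infty$.
2. For fixed $t$ and $L>0$ and all small $p$, some $(t+1)$-message scheme has sum-rate below $R_t/L$, while its first message carries less than a $1/L$ share of that sum-rate.
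3. $R_t=O(R_\infty)$ if and only if $t\ge\log^*(1/p)-O(1)$.
4. For every $t$ and $L>0$, some finite product of these sources has $R_t>L$ and $R_{t+1}<1/L$.

The case $t=1$ of parts 2 and 4 recovers the multiplicative and additive separations of [3, 4].

**Sources of ideas.** The link between interaction and separate convexity is due to Ma and Ishwar [4]. Section 2 uses the four-point spiral known from Aumann and Hart's work on bi-martingales [10], also called Tartar's square. Designing a distortion measure from desired posteriors is a standard device; see [11]. The protocol in Section 4 extends that of [3] by tests of tower-increasing accuracy, as in [8, 9].

## 2. A planar martingale problem

In this section $c,C>0$ denote absolute constants. Fix $0<a\le1/4$ and put
$$M=1+a,\qquad \kappa=\frac{a}{2+a},\qquad W=\{\pm(M,1),\ \pm(M+a,1),\ \pm(-1,M)\}.$$
Then $\kappa\le1/8$ and $\kappa\le a\le3\kappa$. The six points of $W$ have distinct first coordinates. Let $\rho(z)=\operatorname{dist}(z,W)$.

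A *$k$-walk* is a finite-valued planar martingale $Z_j=(S_j,T_j)$, $0\le j\le k$, whose steps are alternately horizontal and vertical, the last being horizontal. Steps may have length zero. Define
$$V_k(z)=\inf\{\mathbb E\rho(Z_k)^2:\ k\text{-walks with }Z_0=z\}.$$
Prepending a zero step shows that $V_{k+1}\le V_k$. For any $k$-walk and stopping time $\tau$, conditioning at time $\tau$ gives
$$\mathbb E\rho(Z_k)^2\ge\mathbb E[V_{k-\tau}(Z_\tau);\ \tau\le k].\tag{2}$$

**Lemma 4.** For every $t\ge2$ and $m\in\{M,M+a\}$, there is a $t$-walk from the origin, contained in $[-2,2]^2$, such that
$$Z_t\in W\cup\{\pm(-1,1)\},\qquad \Pr(Z_t\notin W)\le2\kappa^{t-2},\qquad |\mathbb ES_t^2-m|\le Ca^2 .$$

*Proof.* The first step goes to $(\pm1,0)$ or $(0,\pm1)$, according to its direction. After that, use the following rules and their images under $z\mapsto-z$. The martingale condition determines the probabilities.

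- A horizontal step from $(s,1)$, $|s|\le1$, goes to $(M,1)$ or $(-1,1)$.
- A vertical step from $(-1,u)$, $|u|\le1$, goes to $(-1,M)$ or $(-1,-1)$.
- A walk that has reached $W$ stays where it is.

Exactly one of steps 2 and 3 is horizontal. In that step use $(m,1)$ in place of $(M,1)$.

From step 3 on, an unabsorbed walk is at a corner of $[-1,1]^2$ and avoids $W$ at its next step with probability $\kappa$. In the modified step this probability is at most $2\kappa$. This proves the first two assertions.

The total probability of absorption in the modified step is $\frac1{m+1}$ for even $t$ and $\frac M{M+1}\cdot\frac2{m+1}$ for odd $t$. Both equal $\frac12+O(a)$. Later horizontal absorptions have total probability $O(a)$ and give $S_t^2=1+O(a)$. In all other cases $S_t^2=1$. Hence
$$\mathbb ES_t^2=1+\tfrac12(m^2-1)+O(a^2)=m+O(a^2).\qquad∎$$

This walk has $\mathbb E\rho(Z_t)^2=O(\kappa^t)$. To obtain strict inequality at every $t$, we need a lower bound that matches up to a constant independent of both $t$ and $a$.

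**Lemma 5.** $V_t(0,0)\ge c\kappa^t$ for all $t\ge1$.

*Proof.* **Step 1: costly regions.** Let $\Gamma(z)=\Gamma_0(z)+\Gamma_0(-z)$, where
$$\Gamma_0(s,u)=(s-1)_+(1-u)_++(s+1)_+(u-1)_+ .$$
The function $\Gamma$ is convex in each coordinate separately, so $\Gamma(Z_j)$ is a submartingale. It vanishes on $W$, and therefore $\Gamma\le C(\rho+\rho^2)$. By Cauchy–Schwarz, $\Gamma\le C(\sqrt{V_k}+V_k)$.

Let $0<\delta\le1$. We have $\Gamma(z)\ge\delta$ in each of two cases:

- both coordinates of $z$ exceed $1+\delta$ in absolute value;
- $z$ lies on a coordinate axis and $|z|>1+\delta$.

In either case,
$$V_k(z)\ge c\delta^2\quad\text{for all }k\ge0.\tag{3}$$

**Step 2: a one-step estimate.** For $k\ge1$ put
$$\delta_k=a2^{-k-2},\qquad K_k=[-1-\delta_k,1+\delta_k]^2,\qquad \varphi_k(s,u)=M+(-1)^ksu .$$
On $K_k$, both $M+su$ and $M-su$ lie in $[a-3\delta_k,\,2+a+3\delta_k]$. Consequently
$$a/2\le\varphi_k\le3\ \text{ on }K_k,\qquad \varphi_k\ge\kappa(1-2^{-k-1})\varphi_{k+1}\ \text{ on }K_{k+1}.\tag{4}$$

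We claim that if $b>0$ and $V_{k-1}\ge b\varphi_k$ on $K_k$, then
$$V_k\ge b\Big(1-C\sqrt{b/a}-Cb/\delta_k^2\Big)\varphi_k\quad\text{on }K_k.\tag{5}$$

Take a $k$-walk from $z\in K_k$, and write $\gamma=\mathbb E\rho(Z_k)^2$ and $\delta=\delta_k$. We may assume that $\gamma<b\varphi_k(z)$. Let $\tau$ be the first $j\ge1$ with $Z_j\in K_k$, and put $\tau=\infty$ if there is none. Since $\varphi_k$ is affine in each coordinate, $\varphi_k(Z_j)$ is a martingale. By (2), monotonicity of $V_k$ in $k$, and optional stopping,
$$\gamma\ge b\,\mathbb E[\varphi_k(Z_\tau);\tau\le k]=b\big(\varphi_k(z)-\mathbb E[\varphi_k(Z_k);\tau=\infty]\big).\tag{6}$$

Call a coordinate *large* if its absolute value exceeds $1+\delta$. Let $B$ be the event that some $Z_j$ has two large coordinates or that $\rho(Z_k)\ge\delta$. By (2), (3) and Markov's inequality, $\Pr(B)\le C\gamma/\delta^2$.

On $\{\tau=\infty\}\setminus B$, each of $Z_1,\dots,Z_k$ has exactly one large coordinate. A step changes only one coordinate, so the large one is always the coordinate moved in step 1. Let $w\in W$ be nearest to $Z_k$, and note that $1+2\delta<M$.

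- If $k$ is odd, step 1 is horizontal. Then $|T_k|\le1+\delta$, so $w$ is $\pm(M,1)$ or $\pm(M+a,1)$.
- If $k$ is even, step 1 is vertical. Then $|S_k|\le1+\delta$, so $w=\pm(-1,M)$.

In both cases $\varphi_k(w)\le0$, and hence $\varphi_k(Z_k)\le C\rho(Z_k)$. On $B$ we use the global bound $\varphi_k\le C(1+\rho^2)$. Altogether,
$$\mathbb E[\varphi_k(Z_k);\tau=\infty]\le C(\sqrt\gamma+\gamma/\delta^2)\le C'\big(\sqrt{b/a}+b/\delta^2\big)\varphi_k(z),$$
where we used $\gamma<b\varphi_k(z)$ and $\varphi_k(z)\ge a/2$. Together with (6), this proves (5).

**Step 3: induction.** For a small absolute constant $\theta\le1/12$, put
$$b_1=\theta a^2,\qquad b_{k+1}=\kappa(1-2^{-k})(1-2^{-k-1})\,b_k .$$
Since $b_k\le\theta a^28^{1-k}$, we can choose $\theta$ so that $C\sqrt{b_k/a}+Cb_k/\delta_k^2\le2^{-k}$ for all $k$.

On $K_1$ we have $V_0=\rho^2\ge a^2/4\ge b_1\varphi_1$. Suppose that $V_{k-1}\ge b_k\varphi_k$ on $K_k$. Then (5) gives $V_k\ge(1-2^{-k})b_k\varphi_k$ on $K_k$, and (4) gives $V_k\ge b_{k+1}\varphi_{k+1}$ on $K_{k+1}$. As $\prod_{k\ge1}(1-2^{-k})>0$, we conclude that
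$$V_k\ge ca^2\kappa^{k-1}\varphi_k\quad\text{on }K_k\qquad(k\ge1).$$

On the coordinate axes, $\varphi_k=M$. At axis points outside $K_k$, (3) gives $V_k\ge c\delta_k^2$. Hence $V_k\ge ca^2\kappa^{k-1}$ everywhere on both axes. The first step from the origin lands on an axis, so for $t\ge2$,
$$V_t(0,0)\ge ca^2\kappa^{t-2}\ge c\kappa^t.$$
Finally, $V_1(0,0)\ge1$, because $W$ has distance 1 from the horizontal axis. ∎

## 3. Proof of Theorem 1

Merge values of $Y$ that have the same conditional law $P(\cdot|y)$. This preserves $H(X|Y)$. It also preserves every $R_t$: Bob can simulate the original symbol from the merged one with private randomness, and that randomness can then be fixed in any block code. So we may assume that the laws $P(\cdot|y)$ are distinct. By dependence, both alphabets have at least two letters.

Fix functions $\alpha(X)$ and $\beta(Y)$ of mean 0 and variance 1. In this section $c$, $C$ and all implied constants depend only on $P,\alpha,\beta$. We choose three small parameters in order: first $a$ (equivalently $\kappa$), then $\eta$, then $\varepsilon\le\eta$.

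### Protocols are walks

Let $Q$ be the law of the transcript when the inputs are drawn from $P_X\times P_Y$. Multiplying the message probabilities gives
$$\Pr(\pi|x,y)=Q(\pi)f(x)g(y),\qquad f,g\ge0,\quad \mathbb Ef(X)=\mathbb Eg(Y)=1,$$
where $f$ and $g$ depend on $\pi$. By full support, the true law of the transcript satisfies
$$cQ(\pi)\le\Pr(\pi)\le CQ(\pi).\tag{7}$$

The same factorization holds for partial transcripts. Assign to each one the point
$$Z=(S,T)=\big(\eta^{-1}\mathbb E[\alpha(X)f(X)],\ \varepsilon^{-1}\mathbb E[\beta(Y)g(Y)]\big).$$
Under $Q$, the coordinates are the conditional expectations of $\alpha(X)/\eta$ and $\beta(Y)/\varepsilon$ given the partial transcript. Alice's messages change only $f$, and Bob's change only $g$. So under $Q$, a $t$-message protocol yields a $t$-walk from the origin.

Conversely, for $z=(s,u)\in[-2,2]^2$ put $f_z=1+\eta s\alpha$ and $g_z=1+\varepsilon u\beta$. These functions are positive for small $\eta$. Every walk from the origin in this square is realized by a protocol in which the sender announces the next point. Alice moves from $z$ to $z'$ with the walk's transition probability multiplied by $f_{z'}(x)/f_z(x)$, and Bob does the same with $g$. These probabilities sum to 1 by the martingale property. The final factors are $f_{Z_t}$ and $g_{Z_t}$, and $Q$ is the law of the walk.

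### The distortion measure

Given a transcript, the posterior is $\mu(x,y)\propto P(x,y)f(x)g(y)$. Its conditional laws are
$$A_f(x|y)\propto P(x|y)f(x),\qquad B_g(y|x)\propto P(y|x)g(y).$$
Take the reproduction alphabet $W\times\mathcal Y$, and define
$$d\big(x,(w,y')\big)=-\ln A_{f_w}(x|y')-\ln\frac{B_{g_w}(y'|x)}{P(y'|x)} .$$
The first term is at least $c$ and the second is $O(\varepsilon)$, so $d$ is finite and positive. Here $y'$ is part of the reproduction letter, and Bob is free to choose $y'\ne Y$.

For each transcript, Bob's decoder is a map $\xi:\mathcal Y\to W\times\mathcal Y$. Expanding the two mutual informations gives
$$\operatorname{rate}(\Pi)+\mathbb Ed(X,\hat X)=H(X|Y)+\sum_\pi\Pr(\pi)\,G(f_\pi,g_\pi,\xi_\pi),\tag{8}$$
where
$$G(f,g,\xi)=\sum_{x,y}\mu(x,y)\Big[\ln A_f(x|y)+\ln\frac{B_g(y|x)}{P(y|x)}+d(x,\xi(y))\Big].$$

**Lemma 6.** If $\eta$ is small enough, and $\varepsilon$ is small enough in terms of $a$ and $\eta$, then
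$$G(f,g,\xi)\ge c\varepsilon^2\rho(Z)^2\quad\text{for all }f,g,\xi.$$

*Proof.* Call $\xi$ *honest* if $\xi(y)=(w,y)$ for all $y$, with one fixed $w=(s,u)$. In that case
$$G=\sum_y\mu(y)\,\mathrm{KL}\big(A_f(\cdot|y)\,\|\,A_{f_w}(\cdot|y)\big)+\sum_x\mu(x)\,\mathrm{KL}\big(B_g(\cdot|x)\,\|\,B_{g_w}(\cdot|x)\big).\tag{9}$$
For each $y$, we recover $f$ from $A_f(\cdot|y)$ by dividing by $P(\cdot|y)$ and normalizing. This map is Lipschitz on the simplex, and the same holds for $g$. Pinsker's inequality therefore gives
$$G\ge c\big(\|f-f_w\|^2+\|g-g_w\|^2\big)\ge c'\big(\eta^2(S-s)^2+\varepsilon^2(T-u)^2\big)\ge c'\varepsilon^2\rho(Z)^2 .$$

Now suppose that $\xi(y)=(w(y),\sigma(y))$ is not honest. We have $G=G_0+O(\varepsilon)$, where
$$G_0=\sum_y\mu(y)\,\mathrm{KL}\big(A_f(\cdot|y)\,\|\,A_{f_{w(y)}}(\cdot|\sigma(y))\big)+\sum_x\mu(x)\,\mathrm{KL}\big(B_g(\cdot|x)\,\|\,P(\cdot|x)\big).$$
The function $G_0$ is nonnegative, does not depend on $\varepsilon$, and is continuous on the compact set of pairs $(f,g)$. We show that it has no zero.

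If $G_0=0$, the second sum forces $g\equiv1$. Then every $\mu(y)$ is positive, so every divergence in the first sum vanishes. Write $L_y=\ln P(\cdot|y)$. In the space of functions on $\mathcal X$ modulo constants,
$$\ln f+L_y=\ln f_{w(y)}+L_{\sigma(y)}\qquad\text{for all }y.$$
Averaging over a cycle of the map $\sigma$ gives $\ln f=O(\eta)$. Hence $L_{\sigma(y)}-L_y=O(\eta)$ for every $y$. The $L_y$ are distinct, so for small $\eta$ the map $\sigma$ is the identity. Then $f=f_{w(y)}$ for all $y$. Since the points of $W$ have distinct first coordinates, $w(y)$ is constant. Thus $\xi$ is honest, a contradiction.

There are finitely many decoders, so $G_0\ge\gamma_0(a,\eta)>0$ for all those that are not honest. Since $|S|\le C/\eta$, we can take $\varepsilon$ so small that $G\ge G_0/2$ and $\varepsilon^2(1+S^2)\le\gamma_0$. Pinsker's inequality also gives $\varepsilon^2T^2\le C\|g-1\|^2\le C'G_0$. Therefore
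$$\varepsilon^2\rho(Z)^2\le C\varepsilon^2(1+S^2+T^2)\le C'G_0\le2C'G,$$
with constants independent of $a$, $\eta$ and $\varepsilon$. ∎

### Lower bound

Combining (1), (7), (8) and Lemmas 5 and 6, we obtain for every $t\ge1$ and every $D$
$$R_t(D)\ge H(X|Y)-D+c\varepsilon^2\kappa^t.\tag{10}$$

### Upper bound at one level $D$ for all $t$

Let $t\ge2$, and realize the two walks of Lemma 4 as protocols. Bob decodes honestly, using the unique $w\in W$ whose first coordinate is $S_t$.

If $Z_t\in W$, then (9) gives $G=0$. Otherwise $f=f_w$ and $\|g-g_w\|=O(\varepsilon a)$. Bounding divergence by $\chi^2$-divergence then gives $G\le C\varepsilon^2a^2$. By (7) and (8), both protocols satisfy
$$\operatorname{rate}(\Pi)+\mathbb Ed\le H(X|Y)+C\varepsilon^2\kappa^t.\tag{11}$$

Their distortions are $\mathbb E_Q\psi(\eta S_t)+O(\varepsilon)$, where
$$\psi(v)=-\sum_{x,y}P(x,y)\,(1+v\alpha(x))\ln\frac{P(x|y)(1+v\alpha(x))}{1+v\,\mathbb E[\alpha(X)|Y=y]} .$$
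We have $\psi(0)=H(X|Y)$ and $\psi''(0)=-J$, where $J=\mathbb E\operatorname{Var}(\alpha(X)|Y)$ is positive by full support. Since $\mathbb E_QS_t=0$, Lemma 4 gives, uniformly in $t$,
$$\mathbb Ed=H(X|Y)-\tfrac12J\eta^2\big(m+O(a^2)\big)+O(\eta^3+\varepsilon),\qquad m\in\{1+a,\,1+2a\}.$$

Set
$$D=H(X|Y)-\tfrac12J\eta^2\big(1+\tfrac32a\big).$$
If $a$ is small, $\eta\ll a$ and $\varepsilon\ll\eta^2a$, then for every $t\ge2$ the two distortions lie on opposite sides of $D$. Time-sharing gives a $t$-message protocol that has distortion exactly $D$ and satisfies (11). Hence
$$R_t(D)\le H(X|Y)-D+C\varepsilon^2\kappa^t.$$
Together with (10), this proves Theorem 1. ∎

## 4. Theorem 2: upper bound

The auxiliary notation of Sections 2 and 3 is no longer in force.

Sending $X$ with probability $1-D$ gives $R_1\le(1-D)H(X|Y)\le(1-D)p(\ell_1+1)$.

Let $t\ge2$. Choose $q_1,\dots,q_{t-1}\in(0,1/2]$ and $\alpha_2,\dots,\alpha_t\in(0,1)$, and put $q_0=1$ and $q_t=0$. The protocol is as follows.

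- The first sender transmits a bit $V$, equal to the sender's own bit flipped with probability $q_1$.
- In message $j\ge2$, the sender says "go" with probability $1-\alpha_j$ if the sender's bit equals $V$, and with probability $(1-\alpha_j)q_j$ if it does not. Otherwise the sender says "stop", and all later messages are empty.
- Bob outputs $V$ if nobody stops, and $\mathsf e$ otherwise.

Alice speaks last and $q_t=0$, so Bob never outputs the wrong bit. Thus
$$\mathbb Ed\le p+q_1+\sum_{j=2}^t\alpha_j.\tag{12}$$

The rate of a message is at most its expected divergence from any reference law known to the receiver. For $j<t$, take as reference the law that the message would have if the sender held the receiver's bit. Then only the event $X\ne Y$ contributes, and message 1 costs at most $p\ln(1/q_1)$.

For $2\le j<t$, condition on $X\ne Y$. There are two ways to reach message $j$ without a stop.

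- The receiver's bit differs from $V$. This has probability at most $q_{j-1}$, and the divergence is at most $\ln(1/q_j)$.
- The sender's bit differs from $V$. This has probability at most $q_{j-2}$, and the divergence is at most $\ln(1/\alpha_j)$.

For $j=t$, mix the same reference, with weight $1-p$, with the law for the opposite bit. The divergence in the first case is then at most $\ln(1/p)$. In all other cases, including $X=Y$, it increases by at most $-\ln(1-p)\le2p$. Summing over the messages,
$$\frac{\operatorname{rate}(\Pi)}p\le2+\sum_{j=1}^{t-1}q_{j-1}\ln\frac1{q_j}+q_{t-1}\ln\frac1p+\sum_{j=2}^tq_{j-2}\ln\frac1{\alpha_j}.\tag{13}$$

Suppose first that $\ell:=\ell_t\ge4/D$. Then $\ell_{t-j}\ge2^j\ell$ for $0\le j\le t$. Choose
$$q_1=1/\ell_{t-1},\qquad q_j=\ell_{t-j}^{-2}\quad(2\le j<t),\qquad\alpha_j=2^{1-j}/\ell .$$
The two main terms of (13) are $\ln(1/q_1)=\ell$ and $\ln(1/\alpha_2)=\ln(2\ell)$. The other terms total at most
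$$4+\sum_{j=3}^t\Big(\frac2{\ell_{t-j+1}}+\frac{j+\ln\ell}{2^{j-2}\ell}\Big)=O(1).$$
By (12), the distortion is at most $2/\ell$. Run this protocol with probability
$$\frac{1-D}{1-2/\ell}\le\min\{1,\ (1-D)(1+4/\ell)\},$$
and otherwise send nothing and erase. The distortion is then at most $D$, and we obtain
$$R_t(D)\le(1-D)\,p\,(\ell_t+\ell_{t+1}+O(1)).$$

If instead $\ell_t<4/D$, let $t'$ be the largest positive index with $\ell_{t'}\ge4/D$, or $t'=1$ if there is none. Then $\ell_{t'}\le e^{4/D}$, so $R_t\le R_{t'}=O_D(p)$. This proves all the upper bounds in Theorem 2, including $R_\infty=O_D(p)$.

## 5. Theorem 2: lower bound

Fix a $t$-message protocol with distortion at most $D$. Then
$$\Pr(\hat X=X=Y)\ge1-D-p,\qquad\Pr(\hat X=1-X)\le p^3.\tag{14}$$

Let $f_j(b)$ be the product of the probabilities of messages $j,j-2,j-4,\dots$ when their common sender holds the bit $b$. Put $f_0=f_{-1}=1$. If the sender of message $j$ holds $b$ and the receiver holds $b'$, the first $j$ messages have probability $f_j(b)f_{j-1}(b')$.

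Let $P_b$ and $\mathbb E_b$ refer to the law of the transcript given $X=Y=b$. On its support, define
$$r_j^b=\frac{f_j(1-b)}{f_j(b)},\qquad x_j^b=-\ln\big(p+(1-p)r_j^b\big),$$
$$k_j^b=r_{j-1}^b\,(x_j^b-x_{j-2}^b-1)_+,\qquad K^b=\sum_{j=1}^tk_j^b,\qquad A_b=\{r_t^b\le p\}.$$
Thus $K^b$ is a cost accumulated along the transcript, and $A_b$ is the event that Alice's messages give strong evidence for $X=b$. Note that $x_j^b>0$ implies $r_j^b\le e^{-x_j^b}$.

**Lemma 7.** We have
$$\operatorname{rate}(\Pi)\ge\frac p2\sum_b\mathbb E_bK^b,\qquad\frac12\sum_bP_b(A_b)\ge1-D-2p .$$

*Proof.* The rate of message $j$ is $\mathbb E\,i_j$, where $i_j$ is the log-ratio of the receiver's posterior probabilities of the sender's actual bit after and before the message. Since $\mathbb Ee^{-i_j}\le1$,
$$\mathbb E\,i_j\ge\mathbb E[i_j-1+e^{-i_j}]\ge\mathbb E(i_j-1)_+ .$$
With probability $p/2$, the sender holds $b$ and the receiver holds $1-b$. The two posteriors are then $pe^{x_j^b}$ and $pe^{x_{j-2}^b}$, so $i_j=x_j^b-x_{j-2}^b$. On the support of $P_b$, the probability of the first $j$ messages under these inputs is $r_{j-1}^b$ times their probability under $P_b$. Discarding the other transcripts and summing over $j$ and $b$ proves the first inequality.

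A transcript $\pi$ outside $A_b$ satisfies $P_b(\pi)\le p^{-1}\Pr(\pi\mid X=1-b,\,Y=b)$. Hence
$$\frac12\sum_bP_b(\hat X=b,\ A_b^c)\le p^{-2}\Pr(\hat X=1-X)\le p.$$
Together with (14), this proves the second inequality. ∎

Put $\ell=\ell_t$ and $\lambda=\ell+\ln\ell$. If $\ell$ is bounded by an absolute constant, the claimed lower bound on $R_t$ follows from $R_t\ge0$. So assume that $\ell$ exceeds a large absolute constant. Then $\lambda=\ell_t+\ell_{t+1}$.

**Lemma 8.** On $A_b$, with the superscript $b$ omitted:

(a) $K\ge\ell-3$.

(b) If $t\ge2$ and $K\le2\lambda$, then $x_1>\ell/2$ and $r_2\le1/\ell$.

*Proof.* Let $\tau\le t$ be the first index with $r_\tau\le p$. Put
$$y_j=\max(0,x_1,\dots,x_j),\qquad K_j=\sum_{i>j}k_i,\qquad z_j=y_j+K_j+2 .$$
For $1\le j\le\tau$ we have $r_{j-1}>p$, so $1/r_{j-1}\le2e^{x_{j-1}}$. The definition of $k_j$ then gives
$$y_j\le y_{j-1}+1+2k_je^{y_{j-1}}\le(1+2k_j)e^{y_{j-1}}.$$
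It follows that
$$z_j\le(3+2K_{j-1})e^{y_{j-1}}\le e^{z_{j-1}}.\tag{15}$$
Since $x_\tau\ge\ln\frac1{2p}$, we have $z_\tau\ge\ell_1$. Applying (15) backwards, and using $z_j\ge2$, gives
$$z_j\ge\ell_{\tau-j+1}\ge\ell_{t-j+1}\qquad(1\le j\le\tau).$$
Because $r_0=1$, we have $y_1\le k_1+1$ and so $z_1\le K+3$. This proves (a).

Under the hypotheses of (b), $z_1\le2\lambda+3<e^\ell=\ell_{t-1}\le\ell_1$. Hence $\tau\ge2$ and $z_2\ge e^\ell$. By (15), $e^\ell\le(3+4\lambda)e^{y_1}$, which gives $x_1=y_1>\ell/2$. Also,
$$y_2\ge e^\ell-2\lambda-2>2\lambda+1\ge y_1.$$
So $x_2=y_2>\ln\ell$, and therefore $r_2\le1/\ell$. ∎

Lemmas 7 and 8(a) give $\operatorname{rate}(\Pi)\ge(1-D-2p)\,p\,(\ell_t-3)$. This settles $t=1$, since $p\ell_1\le1$. For $t\ge2$, the further term $\ell_{t+1}$ comes from the second message.

**Lemma 9.** For $t\ge2$, we have $\sum_b\mathbb E_b[K^b-\lambda\mathbf 1_{A_b}]\ge-O(1)$, with an absolute constant.

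*Proof.* Fix a value $v$ of the first message. Put
$$w_b=P_b(U_1=v),\qquad\Delta_b=\mathbb E_b[K^b-\lambda\mathbf 1_{A_b};\ U_1=v].$$
It suffices to show that $\Delta_0+\Delta_1\ge-O(w_0+w_1)$, and then to sum over $v$.

If $x_1^b\le\ell/2$ for each $b$ with $w_b>0$, then both $\Delta_b$ are nonnegative by Lemma 8(b). By symmetry, we may therefore assume that $w_1>0$ and $x_1^1>\ell/2$. Then
$$w_0\le e^{-\ell/2}w_1\le w_1/\lambda.$$
If $w_0=0$, then $k_1^1=\ell_1-1\ge\lambda$ and we are done. So assume that $w_0>0$.

Let $g_b$ be the law of $U_2$ given $U_1=v$ when its sender holds $b$. Define
$$F=\{m:g_0(m)>g_1(m)/\ell\},$$
so that $g_0(F)\ge1-1/\ell$.

Consider $b=1$. If $U_2\in F$, then $r_2^1>1/\ell$. By Lemma 8(b), either $A_1$ fails or $K^1>2\lambda$. Since also $K^1\ge k_1^1>\ell/2-1$, in both cases $K^1-\lambda\mathbf 1_{A_1}\ge\ell/4$. If $U_2\notin F$, Lemma 8(a) gives $K^1-\lambda\mathbf 1_{A_1}\ge-\ln\ell-3$. Hence
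$$\Delta_1\ge w_1\Big(\frac\ell4\,g_1(F)-\ln\ell-3\Big).\tag{16}$$

For $b=0$, keep only the term $k_2^0$ of $K^0$. Since $r_1^0=w_1/w_0$,
$$\Delta_0\ge w_1\sum_{m\in F}g_0(m)\Big(\ln\frac{g_0(m)}{pg_0(m)+(1-p)g_1(m)}-1\Big)-\lambda w_0 .$$
Apply the inequality $\ln u-1\ge\ln(\ell/4)-\ell/(4u)$, valid for all $u>0$, to each term. Using $p\ell\le1$ and $\lambda w_0\le w_1$, we obtain
$$\Delta_0\ge w_1\Big(\big(1-\tfrac1\ell\big)\ln\frac\ell4-\frac\ell4\big(p+g_1(F)\big)-1\Big)\ge w_1\Big(\ln\ell-\frac\ell4\,g_1(F)-O(1)\Big).$$
Adding (16) completes the proof. ∎

For $t\ge2$, Lemmas 7 and 9 and the bound $p\lambda=O(1)$ give
$$\operatorname{rate}(\Pi)\ge p\big((1-D-2p)\lambda-O(1)\big)=(1-D)\,p\,(\ell_t+\ell_{t+1})-O(p).$$

It remains to bound $R_\infty$ from below, with no assumption on $\ell_t$. Let $N=X\oplus Y$, which is independent of $Y$, and let $E=\mathbf 1\{\hat X=Y\}$. By (14), $\Pr(E=1)\ge1-D-p$ and $\Pr(E=1|N=1)\le p^2$. For $p\le(1-D)/4$, data processing and Pinsker's inequality give
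$$\operatorname{rate}(\Pi)\ge I(N;E|Y)\ge I(N;E)\ge p\,\mathrm{KL}(P_{E|N=1}\|P_E)\ge2p(1-D-2p)^2\ge\tfrac12(1-D)^2p .$$
This holds for every $t$, which completes the proof of Theorem 2. ∎

## 6. Proof of Corollary 3

Part 1 is immediate from Theorem 2. So is part 3, because $\ell_t=O(1)$ exactly when $t\ge\log^*(1/p)-O(1)$.

For part 2, use the protocol of Section 4 with $t+1$ messages and no time-sharing. Replace $q_1$ by a constant $q<\min(D,1/2)$ and keep the other parameters. By (12), the distortion is at most $q+o(1)\le D$. By (13), the sum-rate is at most $(2q+o(1))\,p\,\ell_t$. This is below $R_t/L$ for small $p$ if $q<(1-D)/(2L)$. The first message has rate at most $p\ln(1/q)=o(R_{t+1})$, while the sum-rate is at least $R_{t+1}$.

For part 4, group $n$ samples into one symbol and average their distortions. By the operational definition, this multiplies every $R_t(D)$ by $n$. Take $n=\lceil(R_tR_{t+1})^{-1/2}\rceil$ and apply part 1. ∎
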